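\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\dbot}{d_{\operatorname{bot}}}
\newcommand{\conn}{\mathbin{\#}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Non-orientable genus bounds by surgery on a circle]
{Non-orientable genus bounds in homology cobordisms by surgery on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

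\begin{document}

\begin{abstract}
We give a short proof of the theorem of Levine, Ruberman and Strle that bounds
the genus and normal Euler number of a non-orientable surface in a homology
cobordism in terms of $d$-invariants. Following a strategy of Batson, we make
the surface orientable, here by surgery on a single circle, and then apply the
argument by which Ozsv\'ath and Szab\'o proved the Thom conjecture. No new
Floer homology has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

Bredon and Wood~\cite{BW} found the least genus of a non-orientable surface in
a lens space $L(2k,q)$. Levine, Ruberman and Strle~\cite{LRS} showed that the
extra room in $L(2k,q)\times I$ does not allow a smaller genus in the same
mod~$2$ homology class. They deduced this from a general inequality involving
the $d$-invariants of Ozsv\'ath and Szab\'o~\cite{OS}. The purpose of this
paper is to give a short proof of that inequality.

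All manifolds and embeddings are smooth, $3$- and $4$-manifolds are compact and
oriented, and homology is integral unless we say otherwise. Throughout, $F$ is
a closed, connected, non-orientable surface in the interior of a $4$-manifold,
with genus $h=2-\chi(F)$, normal Euler number $e$, and mod~$2$ homology class
$[F]$. The group $H_1(F)$ has exactly one element $c$ of order two, and we
write $[c]$ for its image in the first homology of the $4$-manifold.

When the $4$-manifold is a homology cobordism $W$ between rational homology
spheres $M_0$ and $M_1$, we use the inclusions to identify homology,
cohomology and spin$^c$ structures on $M_0$, $W$ and $M_1$. Let
$\varphi\in H^2(M_0)$ be Poincar\'e dual to $[c]$, and put
\[
\Delta=\max\{d(M_0,\fs+\varphi)-d(M_0,\fs)\mid \fs\in\Spinc(M_0)\}.
\]
Here is the main theorem of~\cite{LRS}, including the refinement given in
Section~6 of that paper.

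\begin{thm}[Levine--Ruberman--Strle]\label{T:main}
For $F\subset W$ as above,
\[
h\ge 2\Delta,\qquad |e|\le 2h-4\Delta,\qquad\text{and}\qquad
e\equiv 2h-4\Delta\pmod 4.
\]
If $h\not\equiv\gen{\varphi,[F]}\pmod 2$, then $h\ge 2\Delta+1$.
\end{thm}

The number $\gen{\varphi,[F]}\in\Z_2$ is non-zero exactly when $\varphi$
restricts non-trivially to $H^2(F)\cong\Z_2$. In~\cite{LRS} the surface is
assumed to be \emph{essential}, meaning that $[F]\neq0$, or equivalently
$[c]\ne0$. We will not need to assume this.

Drilling an arc out of $W$ leaves a rational homology ball, and the argument is
easiest to carry out in that more general setting.

\begin{thm}\label{T:ball}
Let $F$ lie in a rational homology $4$-ball $B$ with boundary $M$, and suppose
that $x\in H_1(M)$ maps to $[c]\in H_1(B)$. For $\fs\in\Spinc(B)$, set
$\delta(\fs)=d(M,\fs|_M+\PD(x))$. Then
\begin{enumerate}
\item[(a)] $e-2h\le 4\delta(\fs)\le e+2h$;
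\item[(b)] $4\delta(\fs)\equiv e-2h\pmod 4$;
\item[(c)] $\delta(\fs+\psi)-\delta(\fs)\equiv\gen{\psi,[F]}\pmod 2$ for every
$\psi\in H^2(B)$.
\end{enumerate}
\end{thm}

The proof in~\cite{LRS} removes a neighborhood of $F$, and so needs the top and
bottom correction terms of circle bundles over non-orientable surfaces. These
are derived from the Ozsv\'ath--Szab\'o calculation for orientable surfaces by
means of a cobordism with five $2$-handles, a surgery exact sequence, and the
Bredon--Wood embeddings. We use the orientable calculation directly, in the
form in which it appears in~\cite{OS}. Circle bundles over non-orientable
surfaces and top correction terms never occur, and no result of~\cite{LRS} is
used.

The closest earlier argument is Batson's bound for the non-orientable slice
genus of a knot~\cite{Batson}, and we follow its plan. Batson stabilizes a
surface in the $4$-ball so that its genus is odd, and replaces it by an
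orientable surface of Euler number $e+2$ in a punctured $S^2\times S^2$, using
a construction similar to one of Yasuhara~\cite{Yasuhara}. He then applies the
results of~\cite{OS} quoted in Section~\ref{S:correction}. His construction
starts from a disk bounded by a curve representing $c$, and for an essential
surface there is no such disk. What we add is that surgery on this curve does
the same job without a disk, and that it accounts for the class $\varphi$: a
relative class dual to the $2$-sphere created by the surgery has boundary
$[c]$. The idea of comparing $\fs$ with $\fs+\varphi$ in a $4$-manifold comes
from~\cite{LRS}.

Among related results, the bound $h\ge2\Delta$ for surfaces in a $3$-manifold
follows from work of Ni and Wu~\cite{NW} on rational genus. Wu and
Yang~\cite{WY} extended that work to a rational slice genus in $M\times I$,
using the mapping cone formula in knot Floer homology. Golla and
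Marengon~\cite{GM} went in the direction opposite to ours, strengthening
Batson's bound by means of the calculations in~\cite{LRS}.

Section~\ref{S:prelim} describes the surgery and its effect on spin$^c$
structures. In Section~\ref{S:correction} we state the facts about correction
terms that we need and derive an inequality for orientable surfaces.
Theorem~\ref{T:ball} is proved in Section~\ref{S:ball}, and
Theorem~\ref{T:main} in Section~\ref{S:main}.

\section{Topological preliminaries}\label{S:prelim}

Recall that $e$ is the signed count of intersections of $F$ with a transverse
normal push-off. Each sign is computed using either local orientation of $F$
and the parallel orientation of the push-off. We normalize Poincar\'e duality
so that $\PD(A)|_{\partial X}=\PD(\partial A)$ for $A\in H_2(X,\partial X)$.

In this section $F$, $B$, $M$ and $x$ are as in Theorem~\ref{T:ball}, and
$h=2g+1$ is odd. Then $F$ is the union of a once-punctured orientable surface
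$F_0$ of genus $g$ and a M\"obius band. The core $C$ of the band is one-sided,
and $2C$ is homologous to $\partial F_0$, so $C$ represents $c$. Surgery on $C$
removes a tubular neighborhood $S^1\times D^3$, leaving a manifold $B_0$, and
produces
\[
X=B_0\cup (D^2\times S^2),\qquad \partial X=M.
\]
We orient $X$ compatibly with $B_0$, and write $S$ for the sphere
$\{0\}\times S^2$.

\begin{lemma}\label{L:surgery}
For a suitable framing of $C$, there is a closed, connected, oriented surface
$\Sigma\subset X$ of genus $g$ with
\[
\Sigma\cdot\Sigma=e+2\qquad\text{and}\qquad \Sigma\cdot S=2.
\]
Moreover, $b_1(X)=0$, the classes of $S$ and $\Sigma$ form a basis of
$H_2(X;\Q)$, and $b_2^+(X)=b_2^-(X)=1$.
\end{lemma}

\begin{proof}
View $D^3$ as the unit ball in $\C\times\R$, and consider the disjoint parallel
M\"obius bands
\[
E_t=\{(z^2,sz,t)\mid |z|=1,\ s\in\R,\ s^2+t^2\le1\}\subset S^1\times D^3.
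\]
The normal bundle of $C$ in $F$ is non-orientable. Since $B$ is orientable, the
normal bundle of $F$ is also non-orientable along $C$. A vector bundle over a
circle is determined by its rank and orientability, so we may choose the
tubular neighborhood $S^1\times D^3$ to meet $F$ in $E_0$. This fixes the
framing. Take a small $t>0$, and let $F_0'\subset B_0$ be a transverse push-off
of $F_0$ with boundary $\partial E_t$. As $E_t$ misses $E_0$, we have
$F_0\cdot F_0'=e$.

The two stereographic projections $(w,\tau)\mapsto w/(1\pm \tau)$ from $S^2$ to
$\C\cup\{\infty\}$ differ by a reflection. Use the one for which the complex
orientation of $D^2\times S^2$ is the orientation of $X$. For $r>0$, let
\[
D_r=\{(z^2,rz)\mid |z|\le1\}=\{(\zeta,w)\in D^2\times\C\mid w^2=r^2\zeta\}.
\]
These are embedded holomorphic disks, with $\partial D_1=\partial E_0$ and
$\partial D_r=\partial E_t$ for some $r\neq1$ close to $1$. Set
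$\Sigma=F_0\cup D_1$, with corners rounded and with the orientation given by
$D_1$. On $D_1$ the function $w^2-r^2\zeta$ equals $(1-r^2)z^2$, so
$D_1\cdot D_r=2$. Using the push-off $F_0'\cup D_r$ we find
$\Sigma\cdot\Sigma=e+2$. The projection $D_1\to D^2$ has degree two, so
$\Sigma\cdot S=2$.

By general position $H_1(B_0)\cong H_1(B)$. This finite group surjects onto
$H_1(X)$, so $b_1(X)=0$. Since $M$ is connected, duality gives $b_3(X)=0$. Now
$\chi(X)=\chi(B)+2=3$ shows that $b_2(X)=2$. The remaining claims hold because
the intersection matrix
$\left(\begin{smallmatrix}0&2\\2&e+2\end{smallmatrix}\right)$ of $S$ and
$\Sigma$ has negative determinant.
\end{proof}

\begin{lemma}\label{L:twist}
For each $\fs\in\Spinc(B)$ there is a $\ft\in\Spinc(X)$ with
\begin{equation}\label{E:twist}
\ft|_M=\fs|_M+\PD(x)\qquad\text{and}\qquad\gen{c_1(\ft),S}=2.
\end{equation}
Every such $\ft$ satisfies
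\begin{equation}\label{E:square}
c_1(\ft)^2=2\gen{c_1(\ft),\Sigma}-\Sigma\cdot\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
Since $H^3(X,B_0)\cong H_1(D^2\times S^2)=0$, the structure $\fs|_{B_0}$
extends to some $\ft_0\in\Spinc(X)$. We have $\gen{c_1(\ft_0),S}=0$, because
$S$ is homologous to the sphere $\{1\}\times S^2\subset B_0$, which bounds a
ball in $B$.

The disk $D^2\times\{\mathrm{pt}\}$ meets $S$ once, positively. Its boundary
represents $[c]=-[c]$ in $H_1(B_0)\cong H_1(B)$, and so is homologous to $x$ in
$B_0$. Adding such a homology to the disk gives a class $A\in H_2(X,M)$ with
$\partial A=x$ and $A\cdot S=1$. Then $\ft=\ft_0+\PD(A)$
satisfies~\eqref{E:twist}.

Finally, if $\gen{c_1(\ft),S}=2$, then $c_1(\ft)$ is rationally dual to
$\Sigma+aS$ for some $a\in\Q$, and both sides of~\eqref{E:square} equal
$\Sigma\cdot\Sigma+4a$.
\end{proof}

\section{Correction terms and orientable surfaces}\label{S:correction}

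By~\cite[Theorem 1.2]{OS}, the $d$-invariant of a spin$^c$ rational homology
sphere is additive under connected sum, changes sign with the orientation, and
is invariant under spin$^c$ rational homology cobordism. By the same theorem,
if $(X,\ft)$ is any spin$^c$ $4$-manifold bounded by a rational homology sphere
$M$, then
\begin{equation}\label{E:rho}
4d(M,\ft|_M)\equiv c_1(\ft)^2-\sigma(X)\pmod 8.
\end{equation}

A closed, connected $3$-manifold $Y$ has \emph{standard} $\HF^\infty$ if, for
all torsion spin$^c$ structures $\ft$, the group $\HF^\infty(Y,\ft)$ is
isomorphic to $\Lambda^*H^1(Y)\otimes\Z[U,U^{-1}]$, with $H_1(Y)$ acting by
contraction. In that case $\dbot(Y,\ft)$ is the least grading of an element of
$\HF^\infty(Y,\ft)$ that is annihilated by $H_1(Y)$ and whose image in
$\HF^+(Y,\ft)$ has infinite order. We quote two results of Ozsv\'ath and
Szab\'o.

\begin{theorem}[{\cite[Theorem 9.15]{OS}}]\label{T:negative}
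Let $V$ be a negative semidefinite $4$-manifold with $b_1(V)=0$ whose boundary
$Y$ is connected and has standard $\HF^\infty$. If $\ft\in\Spinc(V)$ is torsion
on $Y$, then
\[
c_1(\ft)^2+b_2^-(V)\le4\dbot(Y,\ft|_Y)+2b_1(Y).
\]
\end{theorem}

\begin{theorem}[{\cite[Lemma 9.17 and Proposition 9.4]{OS}}]\label{T:bundle}
Let $Y$ be the boundary of the disk bundle of Euler number $-n<0$ over a closed
oriented surface $\Sigma$ of genus $g$, where $n\ge 2g$. Then $Y$ has standard
$\HF^\infty$. If $\ft$ is a spin$^c$ structure on the disk bundle with
$\gen{c_1(\ft),\Sigma}=\pm(n-2g)$, then
\[
\dbot(Y,\ft|_Y)=\frac14-\frac{g^2}{n}-\frac n4.
\]
\end{theorem}

We also need an easy case of the well-known additivity of $\dbot$; the general
case is treated in~\cite[Section 4]{LR}. If $M$ is a rational homology sphere
and $Y$ has standard $\HF^\infty$, then so does $M\conn Y$, and for torsion
$\ft$,
\begin{equation}\label{E:sum}
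\dbot(M\conn Y,\fs\conn\ft)=d(M,\fs)+\dbot(Y,\ft).
\end{equation}
Indeed, the K\"unneth formula~\cite[Theorem 6.2]{OSprop} identifies the graded
complex $\CF^{\le0}$ of $M\conn Y$ with the tensor product over $\Z[U]$ of
those of $M$ and $Y$, with $H_1(Y)$ acting on the second factor. Standardness
follows from $\HF^\infty(M,\fs)\cong\Z[U,U^{-1}]$. Correction terms may be
computed over $\Q$, where the complex of $M$ splits into a copy of $\Q[U]$
generated in degree $d(M,\fs)$ and a complex that is acyclic once $U$ is
inverted. The second summand contributes nothing to $\HF^\infty(M\conn Y)$, and
the first contributes the complex of $Y$ shifted by $d(M,\fs)$.

The next proposition is the proof of the Thom conjecture
in~\cite[Theorem 9.16]{OS} (compare~\cite{Strle}), carried out in a manifold
with boundary as in~\cite[Section 3]{Batson}.

\begin{proposition}\label{P:adjunction}
Let $(X,\ft)$ be a connected spin$^c$ $4$-manifold with $b_1(X)=0$ and
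$b_2^+(X)=1$, bounded by a rational homology sphere $M$. Suppose that $X$
contains a closed, connected, oriented surface $\Sigma$ of genus $g$ and
self-intersection $n>0$ with
\[
0\le\gen{c_1(\ft),\Sigma}\le n-2g.
\]
Then $c_1(\ft)^2-\sigma(X)\le4d(M,\ft|_M)$.
\end{proposition}

\begin{proof}
Write $k=\gen{c_1(\ft),\Sigma}$. Since $k\equiv n\pmod2$, we may add trivial
handles to $\Sigma$ until $k=n-2g$. Let $N$ be a tubular neighborhood of
$\Sigma$, and let $Y=-\partial N$. As $n\neq 0$, we have $b_1(Y)=2g$, and
$\ft|_Y$ is torsion. Theorem~\ref{T:bundle}, applied to $-N$, gives
\[
4\dbot(Y,\ft|_Y)+2b_1(Y)=1-\frac{4g^2}{n}-n+4g=1-\frac{k^2}{n}.
\]

Remove from $X$ the interior of $N$ and a neighborhood of an arc from
$\partial N$ to $M$. The result is a manifold $V$ with boundary $M\conn Y$. In
the exact sequence
\[
H_2(V;\Q)\to H_2(X;\Q)\to H_2(X,V;\Q)\cong\Q\to H_1(V;\Q)\to0,
\]
the second map is intersection with $\Sigma$, which is onto. Hence $b_1(V)=0$,
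and the image of $H_2(V;\Q)$ is the negative definite subspace $\Sigma^\perp$.
It follows that $V$ is negative semidefinite, with
$b_2^-(V)=b_2^-(X)=1-\sigma(X)$. Projecting the dual of $c_1(\ft)$ orthogonally
to $\Sigma^\perp$ shows that $c_1(\ft|_V)^2=c_1(\ft)^2-k^2/n$. By
Theorem~\ref{T:negative} and~\eqref{E:sum},
\[
c_1(\ft)^2-\frac{k^2}{n}+1-\sigma(X)\le4d(M,\ft|_M)+1-\frac{k^2}{n}.\qedhere
\]
\end{proof}

\section{Genus bounds in a rational homology ball}\label{S:ball}

\begin{proof}[Proof of Theorem~\ref{T:ball}]
Reversing the orientation of $B$ and replacing $x$ by $-x$ changes the signs of
both $e$ and $\delta(\fs)$. So it suffices to prove (b), (c), and the lower
bound in (a).

The connected sum of $F$ with the standard $\RP^2\subset S^4$ of normal Euler
number $+2$ has genus $h+1$ and normal Euler number $e+2$. This operation
preserves $e-2h$, $[c]$ and $[F]$, and hence the statements to be proved. By
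repeating it we may assume that $h=2g+1$ is odd and that $e\ge h$.

Take $X$, $\Sigma$ and $\ft$ from Lemmas~\ref{L:surgery} and~\ref{L:twist}, and
put $n=\Sigma\cdot\Sigma=e+2$. Adding $\pm\PD(S)$ to $\ft$
preserves~\eqref{E:twist} and changes $\gen{c_1(\ft),\Sigma}$ by $\pm4$. Since
this number has the parity of $n$, we can arrange that
\[
\gen{c_1(\ft),\Sigma}\in\{n-2g-2,\ n-2g\}.
\]
Both values are positive, because $n-2g-2=e-h+1$, so
Proposition~\ref{P:adjunction} applies. We have $\sigma(X)=0$, and
by~\eqref{E:square},
\[
c_1(\ft)^2\in\{n-4g-4,\ n-4g\}=\{e-2h,\ e-2h+4\}.
\]
Thus $4\delta(\fs)\ge c_1(\ft)^2\ge e-2h$, which proves (a), and~\eqref{E:rho}
gives (b).

For (c), use $H^2(S^1\times D^3)=0$ to lift $\psi$ to
\[
H^2(B,S^1\times D^3)\cong H^2(B_0,S^1\times S^2)\cong H^2(X,D^2\times S^2),
\]
and let $\psi'$ be the image of the lift in $H^2(X)$. Then $\psi'|_M=\psi|_M$
and $\gen{\psi',S}=0$, so $\ft+\psi'$ satisfies~\eqref{E:twist} for $\fs+\psi$.
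By~\eqref{E:rho} and~\eqref{E:square},
\[
4\delta(\fs+\psi)-4\delta(\fs)\equiv c_1(\ft+\psi')^2-c_1(\ft)^2
=4\gen{\psi',\Sigma}\pmod 8.
\]
Finally, $\gen{\psi',\Sigma}\equiv\gen{\psi,[F]}\pmod2$, since both are
obtained by evaluating the lift on $(F_0,\partial F_0)$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

Choose an arc in $W$ that joins $M_0$ to $M_1$ and misses $F$. The complement
of a neighborhood of the arc is a rational homology ball $B\supset F$, with
$\partial B=-M_0\conn M_1$ and $H_1(B)\cong H_1(W)$. Let $x\in H_1(\partial B)$
be the class $[c]$ in the summand $H_1(M_0)$. As $2\varphi=0$, its Poincar\'e
dual is $\varphi$ for either orientation of $M_0$. For a spin$^c$ structure
$\fs$ on $W$, restricted to $B$, we therefore have
\[
\delta(\fs)=d(M_1,\fs)-d(M_0,\fs+\varphi)=d(M_0,\fs)-d(M_0,\fs+\varphi).
\]

Choose $\fs$ attaining the maximum that defines $\Delta$. Then
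$\delta(\fs)=-\Delta$ and $\delta(\fs+\varphi)=\Delta$. Applied to these two
structures, Theorem~\ref{T:ball}(a) gives $|e\pm4\Delta|\le2h$. Hence
\[
|e|\le2h-4\Delta,
\]
and in particular $h\ge2\Delta$. Part (b), applied to $\fs$, gives
$e\equiv2h-4\Delta\pmod4$. Part (c), with $\psi=\varphi$, shows that $2\Delta$
is an integer congruent to $\gen{\varphi,[F]}$ modulo~$2$. If $h$ has the other
parity, then $h\neq2\Delta$, and so $h\ge2\Delta+1$. \qed

\end{document}
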